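# Which integrally closed ideals in two-dimensional normal local rings are multiplier ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-dimensional excellent normal local ring, with any residue field, all complete ideals are multiplier ideals if and only if the ring is log terminal. For every rational singularity we give a numerical condition that is necessary and sufficient for a complete ideal to be a multiplier ideal. It follows, when the residue field is infinite, that the product of a multiplier ideal with any complete ideal is again a multiplier ideal. This product theorem can fail over the field with two elements, and it can fail for non-rational singularities.

## Introduction

Multiplier ideals are integrally closed. Lipman and Watanabe [LW] proved the converse for two-dimensional regular local rings with algebraically closed residue field, and expected an infinite residue field to suffice. Favre and Jonsson [FJ] found the theorem independently. In higher dimension it is false [LL].

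Lazarsfeld, Lee and Smith asked whether it holds for rational surface singularities [LLS, Question 3.12]. Tucker [T] proved it for log terminal surfaces over $\mathbb C$, and pointed out that otherwise the unit ideal is not a multiplier ideal. That leaves two problems: to treat general residue fields, and to say which ideals *are* multiplier ideals when the ring is not log terminal.

Throughout, $(R,\mathfrak m,k)$ is a two-dimensional excellent normal local domain. Ideals are nonzero and fractional, and "complete" means integrally closed. For an exceptional curve $E$ over $R$, let $d_E(J)\ge0$ be the degree on $E$ of the invertible sheaf generated by $J$ on a high enough resolution.

Fix a resolution $X_0$ whose closed fibre is a curve with simple normal crossings. Call $E$ *monomial* if it lies on $X_0$, or arises from $X_0$ by repeatedly blowing up nodes of the closed fibre.

**Main Result.**

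**(a)** *Every complete ideal of $R$ is a multiplier ideal if and only if $R$ is log terminal. If $R$ is not log terminal and $0\ne f\in\mathfrak m$, then for all large $N$ the integral closure of $fR+\mathfrak m^N$ is not a multiplier ideal.*

**(b)** *Let $R$ have a rational singularity. If $k$ is finite, assume that no curve of $X_0$ carries more than $|k|$ nodes. If $J$ is a multiplier ideal, then so is every complete ideal $J'$ such that*
$$d_E(J')\ge d_E(J)\quad\text{for all monomial }E.$$
*In particular, the product of a multiplier ideal and a complete ideal is a multiplier ideal.*

Taking $J=R$ in (b) gives the theorems of [LW], [FJ] and [T]. Part (a) covers all characteristics and all residue fields, finite ones included. It also shows that the question in [LLS] cannot be rescued by restricting it to $\mathfrak m$-primary ideals inside $\mathcal J(R)$, or inside any power of $\mathfrak m$.

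Behind (b) is Theorem 1.4, which characterizes multiplier ideals on all rational singularities, with no condition on $k$. Neither hypothesis of (b) can be dropped (Propositions 2.5 and 2.6). For non-rational singularities we obtain a sufficient condition, but not a characterization.

The use of long chains of blowups followed by a small perturbation comes from [LW], and the perturbation in Lemma 1.2(ii) comes from [T]. Lemma 1.6 is a form of the usual proof of inversion of adjunction.

## 1. Numerical formulation of the problem

In this section we state the criterion and prepare the lemmas for its proof.

**(1.1)** (Models.) A *model* is a regular scheme $X$, proper and birational over $\operatorname{Spec}R$, whose reduced closed fibre is a curve with simple normal crossings. The components of this curve are the *exceptional curves*, and a point on two of them is a *node*. The other prime divisors are *affine*. A map of models is a composite of point blowups [L1, Thm. 4.1]. A curve is identified with its proper transform, written $E^\#$ when the distinction matters.

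Degrees and intersection numbers are taken over $k$. Divisors have integer coefficients unless called $\mathbb Q$-divisors. We write $\Gamma(D)=\Gamma(X,\mathcal O_X(D))$. A $\mathbb Q$-divisor $G$ is *antinef* if $G\cdot E\le0$ for all exceptional $E$.

Let $K=K_X$ be the exceptional $\mathbb Q$-divisor with $(K+E)\cdot E=-2\chi(\mathcal O_E)$ for all exceptional $E$. Let $\tau:X'\to X$ blow up a closed point $p$, with new curve $P\cong\mathbb P^1_{k(p)}$. Then $K_{X'}=\tau^*K+P$ and $P^2=-\deg p$, and $P\cdot E^\#=\deg p$ if $p\in E$.

A *log resolution* of $I$ is a model with $I\mathcal O_X=\mathcal O_X(-F)$, such that $F$ and the closed fibre together have simple normal crossings. These exist, by [L2] and embedded resolution of curves. On a log resolution, $d_E(I)=-F\cdot E$, and for $c>0$ the multiplier ideal is
$$\mathcal J(I^c)=\Gamma(-\lfloor cF-K\rfloor).$$
The ring $R$ is *log terminal* if $\lfloor -K\rfloor\le0$. It then has a rational singularity, that is, $H^1(X,\mathcal O_X)=0$ [Ko, Prop. 2.28].

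We use the following facts. They hold on any resolution, and they apply also to the local rings at closed points of models.

- **(N)** The intersection form on exceptional divisors is negative definite, and an antinef exceptional $\mathbb Q$-divisor is effective [L1, §14].
- **(A)** An invertible sheaf of positive degree on every exceptional curve is ample [L1, Thm. 12.1].
- **(R)** If $R$ is rational, then $\mathcal O_X(-F)$ is globally generated for every antinef divisor $F$, and products of complete ideals are complete [L1, Thms. 12.1, 7.1].
- **(V)** Let $\Delta$ be an exceptional $\mathbb Q$-divisor with coefficients in $[0,1)$. If $\mathcal L$ is invertible and $\mathcal L\cdot E\ge(K+\Delta)\cdot E$ for all exceptional $E$, then $H^1(X,\mathcal L)=0$ [Ko, Thm. 10.4].

**Lemma 1.2.** (i) *On every sufficiently high model $Y$, a given multiplier ideal has the form $\Gamma(-\lfloor G-K_Y\rfloor)$, where $G$ is an antinef $\mathbb Q$-divisor whose affine coefficients are integers.*

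(ii) *Let $X$ be a log resolution of $J$, with $J\mathcal O_X=\mathcal O_X(-F)$. Let $G$ be an antinef $\mathbb Q$-divisor with $G-F$ exceptional. Then $\Gamma(-\lfloor G-K\rfloor)=\mathcal J(I^{1/n})$ for some $n$ and some $I$ that agrees with $J^n$ off the closed point.*

*Proof.* (i) An irrational exponent $c$ can be replaced by a nearby rational one. Then round down the affine coefficients of $cF$. This preserves antinefness.

(ii) Choose an exceptional divisor $H\geq 0$ with $H\cdot E<0$ for all $E$. For small rational $\eta>0$ we have $\lfloor G+\eta H-K\rfloor=\lfloor G-K\rfloor$. By (A), $\mathcal O_X(-n(G+\eta H))$ is globally generated for suitable $n$. Let $I$ be its module of sections. ∎

**Definition 1.3.** Let $B=\sum b_EE$ be an exceptional $\mathbb Q$-divisor on $X$ with all $b_E<1$. Let $\ell=(\ell_E)$ be a family of integers indexed by the exceptional curves. An *obstruction* is a nonzero divisor $D$ such that
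$$0\le D\le-\lfloor B\rfloor,\qquad D\cdot E+\ell_E\ge0\ \text{ for every component $E$ of $D$}.$$
The pair $(B,\ell)$ is a *frame* if it has no obstruction and
$$(K+B)\cdot E\le\ell_E\quad\text{for all }E.\tag{1.3.1}$$

The *excess* of a complete ideal $J$ at $E$ is $e_E=d_E(J)-\ell_E$. We say that $J$ *fits* the frame if both of the following hold:

- $e_E\ge0$ for all $E$;
- whenever $b_E<0$, the number $e_E$ is the degree of an effective divisor on $E$ (possibly zero) whose support contains no node.

**Theorem 1.4.** (i) *For any $R$, a complete ideal $J$ that fits a frame on some model is a multiplier ideal. More precisely, $J=\mathcal J(I^{1/n})$ with $I$ equal to $J^n$ off the closed point.*

(ii) *If $R$ is rational, then conversely every multiplier ideal fits a frame on a model obtained from $X_0$ by blowing up nodes only.*

The proof is in (2.1) and (2.2).

**Lemma 1.5.** *Let $(B,\ell)$ be a frame on $X$. Let $\tau$ blow up $p$, with new curve $P$, and let $t\in\{0,1\}$. Put*
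$$B'=\tau^*B+(t-1)P,\qquad \ell'_{E^\#}=\ell_E+t\,P\cdot E^\#,\qquad \ell'_P=-t\deg p.$$
*If the coefficient of $P$ in $B'$ is less than $1$, as it always is when $t=0$, then $(B',\ell')$ is a frame.*

*Proof.* Since $K_{X'}+B'=\tau^*(K+B)+tP$, condition (1.3.1) persists.

Suppose that $D'=\tau^*D+sP$ is an obstruction, where $D=\tau_*D'$. Then
$$D'\cdot P+\ell'_P=-(s+t)\deg p,\qquad D'\cdot E^\#+\ell'_{E^\#}=D\cdot E+\ell_E+(s+t)P\cdot E^\#.$$
If $P$ is a component of $D'$, then $s+t\le0$, and in particular $D\ne0$. If it is not, then $D\neq 0$ and $s=-\operatorname{mult}_pD$, so $s+t\le0$ provided that $p$ lies on $D$.

In either case $(s+t)P\cdot E^\#\le0$ for every component $E$ of $D$. Hence $D$ is an obstruction for $(B,\ell)$, a contradiction. ∎

For a map of models $g:Y\to X$, a subscript $X$ will denote push-forward.

**Lemma 1.6.** *Let $G$ be an antinef $\mathbb Q$-divisor on $Y$ with integer affine coefficients, and put $Z=\lfloor G-K_Y\rfloor$. Let $p\in X$ be a closed point lying on just one exceptional curve $E$, and let $G_p$ be the part of $G-g^*G_X$ over $p$. There is a nonzero $u\in\mathcal O_{X,p}$ such that the part $U_p$ of its divisor lying over $p$ satisfies:*

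1. *$U_p\cdot T\le0$ for every curve $T$ over $p$;*
2. *$Z\le g^*Z_X+U_p$ along those curves;*
3. *$\dim_k\mathcal O_{E,p}/(u)=U_p\cdot E^\#\le G_p\cdot E^\#$.*

*Proof.* Work over $\operatorname{Spec}\mathcal O_{X,p}$. If $g$ is an isomorphism there, take $u=1$.

Otherwise write $g^*E=E^\#+V$ and $K_g=K_Y-g^*K_X$. Near $p$ we have $G_X-K_X=Z_X+\beta E$ with $0\le\beta<1$. Hence
$$Z-g^*Z_X=\lfloor\beta V+G_p-K_g\rfloor\le Z_0:=\lfloor V+G_p-K_g\rfloor.$$
On curves over $p$, the divisor $-Z_0-E^\#$ has the same degrees as $K_g-G_p+\Delta$, where $\Delta$ is the fractional part of $V+G_p-K_g$. Also $-G_p$ has nonnegative degrees there. So (V) gives $H^1(\mathcal O(-Z_0-E^\#))=0$.

Here $E^\#\cong\operatorname{Spec}\mathcal O_{E,p}$. Therefore some global section $u$ of $\mathcal O(-Z_0)$ generates that sheaf at the closed point of $E^\#$. As $Z_0$ is $g$-exceptional, $u\in\mathcal O_{X,p}$. This gives (1), and $U_p\ge Z_0$ gives (2). Finally,
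$$\dim_k\mathcal O_{E,p}/(u)=U_p\cdot E^\#=Z_0\cdot E^\#\le(V+G_p-K_g)\cdot E^\#=G_p\cdot E^\#.$$
The last equality holds because $V\cdot E^\#$ and $K_g\cdot E^\#$ both equal the sum of the degrees of the blown-up points that lie on transforms of $E$. ∎

**Lemma 1.7.** *Let $R$ be rational, and let $E$ be an exceptional curve. If $k$ is finite, assume that $E$ carries at most $|k|$ nodes. Then every nonnegative integer that is the degree of a divisor on $E$ is the degree of an effective divisor containing no node.*

*Proof.* Let $\delta$ be the least positive degree of a divisor on $E$. All degrees are multiples of $\delta$. Since $H^1(E,\mathcal O_E)=0$, Riemann–Roch shows that a divisor of degree $\delta$ moves in a pencil over the field $H^0(E,\mathcal O_E)$. The pencil has at least $|k|+1$ members, and by minimality of $\delta$ each is a single closed point. One of them is not a node. ∎

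## 2. Proof of Main Result

**(2.1)** (Proof of Theorem 1.4(i).) Let $J$ fit $(B,\ell)$. Call $E$ *active* if $b_E<0$ and $e_E>0$. We change the frame by Lemma 1.5, keeping the same notation. A blowup lowers the excess of each curve through $p$ by $t\deg p$, and the new curve $P$ has excess $d_P(J)+t\deg p$. Two operations will be used.

*Plain blowup.* Blow up, with $t=0$, a point lying on no active curve.

*Discharge of an active curve $E$.* Choose on $E$ an effective divisor $\sum n_jp_j$ of degree $e_E$ containing no node. For each $j$ make $n_j$ blowups with $t=1$: first at $p_j$, and then each time at the point where $E$ meets the newest curve.

In a discharge, the $i$-th curve over $p_j$ has coefficient $ib_E<0$, so Lemma 1.5 applies. At the end $e_E=0$, and the other old curves are unaffected. A new curve $P$ over $p_j$ has excess $d_P(J)$, except that the last one has excess $d_P(J)+\deg p_j$.

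After either operation, each new curve is a projective line over a finite extension $k'$ of $k$. It carries at most two nodes, and its excess is a nonnegative multiple of $[k':k]$. Such a line has at least three $k'$-rational points. Therefore *$J$ still fits the frame*.

*Step 1.* Some log resolution of $J$ arises from $X$ by blowing up a finite set $\Sigma$ of points, on $X$ or infinitely near to it. As long as the present model does not dominate that resolution, some $p\in\Sigma$ is a closed point of the present model. Discharge the active curves through $p$. If $p$ survives, make a plain blowup at $p$.

Each round disposes of a point of $\Sigma$. So we may assume that $X$ is a log resolution of $J$, say $J\mathcal O_X=\mathcal O_X(-F)$. Every curve $P$ created from now on has $d_P(J)=0$.

*Step 2.* Discharge all the curves that are now active. Afterwards each active curve is a projective line over some $k'$, with excess $[k':k]$. It can be discharged by a single blowup, which replaces it by an active curve of the same kind with the same coefficient in $B$.

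*Step 3.* Let $M=\sum m_EE$ be the exceptional $\mathbb Q$-divisor with $M\cdot E=-e_E$ for all $E$. By (N), $M\ge0$. Choose a rational $\epsilon\in(0,1)$ such that all coefficients of $B+\epsilon M$ are less than $1$.

A discharge as in Step 2 replaces $M$ by $\tau^*M+P$, as one sees by comparing intersection numbers. Thus
$$b_P+\epsilon m_P=(b_E+\epsilon m_E)+\epsilon.$$
Keep discharging active curves $E$ with $b_E+\epsilon m_E<0$ until none remain. This takes finitely many steps, and each new coefficient is less than $\epsilon$. At the end, $\widetilde B:=B+\epsilon M$ satisfies $\lfloor B\rfloor\le\lfloor\widetilde B\rfloor\le0$, and
$$e_E=0\quad\text{whenever $\widetilde B$ has negative coefficient at $E$.}\tag{2.1.1}$$

*Step 4.* Put $G=F+K+\widetilde B$. By (1.3.1), $G\cdot E\le-(1+\epsilon)e_E\le0$. By Lemma 1.2(ii) it remains to prove that the inclusion
$$J=\Gamma(-F)\subset\Gamma(-F-\lfloor\widetilde B\rfloor)$$
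is an equality.

Suppose that $h$ lies in the larger ideal but not in $J$. Write $\operatorname{div}h-F=Q-D$, with $Q$ and $D$ effective and without common components. Then $0\neq D\le-\lfloor\widetilde B\rfloor\le-\lfloor B\rfloor$. For each component $E$ of $D$, (2.1.1) gives $\ell_E=-F\cdot E$, so
$$D\cdot E+\ell_E=Q\cdot E\ge0.$$
Thus $D$ is an obstruction, which is impossible. ∎

**(2.2)** (Proof of Theorem 1.4(ii) and of part (b).) Let $R$ be rational. Write $J=\Gamma(-Z)$ with $Z=\lfloor G-K_Y\rfloor$ as in Lemma 1.2(i). We may assume that $Y$ dominates $X_0$ and that $J\mathcal O_Y=\mathcal O_Y(-F)$. Then $F$ and $Z$ have the same affine part, and by (R), *$F$ is the least antinef divisor $\ge Z$*.

Starting from $X_0$, blow up any node over which $Y$ is not an isomorphism, and repeat. This ends with a map $g:Y\to X$ that is an isomorphism over all the nodes of $X$. Let $U=\sum U_p$ be the sum of the divisors given by Lemma 1.6 at the points $p$ where $g$ is not an isomorphism. Define on $X$
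$$B=G_X-K_X-F_X,\qquad \ell_E=-F_X\cdot E-U\cdot E^\#.$$
Then $B$ is exceptional and $\lfloor B\rfloor=Z_X-F_X\le0$. By Lemma 1.6(3),
$$0\ge G\cdot E^\#\ge G_X\cdot E+U\cdot E^\#,$$
which gives (1.3.1).

Now let $D$ be either $0$ or an obstruction, and put $L=g^*(F_X-D)+U$. Since $F_X-D\ge Z_X$, Lemma 1.6(2) gives $L\ge Z$.

We claim that the coefficientwise minimum $L\wedge F$ is antinef. Its degree on an exceptional curve $T$ is at most that of whichever of $L$ and $F$ attains the minimum at $T$. There are three cases.

- If $T$ is contracted by $g$, both $L$ and $F$ have degree $\le0$ on $T$.
- If $T=E^\#$ and $E$ is not a component of $D$, then $F$ attains the minimum.
- If $T=E^\#$ and $E$ is a component of $D$, then $F\cdot T\le 0$ and $L\cdot T=-\ell_E-D\cdot E\le0$.

This proves the claim. Since $L\wedge F\ge Z$, the minimality of $F$ gives $L\ge F$. Pushing forward to $X$, we get $D=0$. So $(B,\ell)$ is a frame.

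Taking $D=0$, we also see that $g^*F_X+U-F$ is effective and $g$-exceptional. Its restriction to $E^\#\cong E$ is effective, contains no node of $X$, and has degree $d_E(J)-\ell_E$. Hence $J$ fits the frame, and Theorem 1.4(ii) is proved.

For (b), note that all exceptional curves of $X$ are monomial. Those coming from $X_0$ carry as many nodes as before, and the others carry two. The excess of $J'$ at $E$ is the excess of $J$ plus $d_E(J')-d_E(J)\ge0$, and it is the degree of a divisor on $E$. By Lemma 1.7, $J'$ fits the same frame, so Theorem 1.4(i) applies. The assertion about products follows from (R) and the additivity of $d_E$. ∎

**(2.3)** (Part (a) for log terminal rings.) On any model, $(-K,0)$ is a frame: its coefficients are less than $1$, and an obstruction would satisfy $D^2\ge0$, contrary to (N). We need a model on which every complete ideal fits this frame.

If $k$ is infinite, any model will do, by Lemma 1.7. If $R$ is regular, take the blowup of $\mathfrak m$.

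Suppose then that $k$ is finite and $R$ is not regular. On the minimal resolution $K\cdot E\ge0$ for all $E$, so $K\le0$ by (N). The reduced closed fibre $C$ satisfies $H^1(C,\mathcal O_C)=0$. Since $k$ is perfect, $C$ is geometrically a connected reduced curve of arithmetic genus zero with planar singularities. These are therefore ordinary double points.

Blow up each singular point of $C$ once. The result is a model on which the old curves have $b_E\ge0$, and each new curve is a projective line with at most two nodes. Every complete ideal fits $(-K,0)$ there, and Theorem 1.4(i) applies. ∎

**(2.4)** (Part (a) for the remaining rings.) Let $0\ne f\in\mathfrak m$, and let $J_N$ be the integral closure of $fR+\mathfrak m^N$. We show that if $J_N$ is a multiplier ideal for one sufficiently large $N$, then $R$ is log terminal.

Log resolutions, multiplier ideals and the ideals $J_N$ are compatible with completion, so assume that $R$ is complete. Each affine prime divisor on a model is then a local scheme, and meets the closed fibre in a single point.

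Let $X$ be a log resolution of $fR$, and write
$$\operatorname{div}f=F+C,\qquad C=\sum c_pC_p.$$
Here $F$ is exceptional, and $C_p$ is the affine component meeting the closed fibre at $p$. Fix an exceptional divisor $H\ge0$ with $-H\cdot E\ge K\cdot E$ for all $E$.

At each such $p$, let $\xi$ and $\eta$ be local equations of the exceptional curve $E$ through $p$ and of $C_p$. Let $a$ and $a'$ be the coefficients of $E$ in $F$ and $H$. Let $v_p$ be the monomial valuation with $v_p(\xi)=1$ and $v_p(\eta)=a'+1$. Thus $v_p(f)=a+c_p(a'+1)$. Take $N\ge v_p(f)$ for all $p$, so that
$$v_p(J_N)\ge v_p(f).\tag{2.4.1}$$

Suppose that $J_N=\Gamma(-Z)$, with $Z=\lfloor G-K_Y\rfloor$ as in Lemma 1.2(i), on a model $g:Y\to X$. Since $J_N$ is $\mathfrak m$-primary and contains $f$, both $G$ and $Z$ are exceptional, and $Z_X\le F$.

Fix $p$ and take $u$ from Lemma 1.6. Let $s$ be the order of $u$ in $\mathcal O_{E,p}$. *We claim that $s\ge c_p$.*

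Assume that $s<c_p$. Let $C_u$ be the affine divisor on $X$ whose germ at $p$ is defined by $u$ and whose components all pass through $p$. Put
$$\mathcal L=\mathcal O_X(-\operatorname{div}f+c_pC_p-C_u-H).$$
Since $C_u\cdot E=s\deg p\le(c_p-1)C_p\cdot E$, (V) gives $H^1(\mathcal L(-C_p))=0$. As $C_p$ is local, some global section $h$ of $\mathcal L$ generates it at $p$.

We have $h\in R$, and $h/f$ is regular at every closed point other than $p$. At $p$, the function $h$ is a unit times $\xi^{a+a'}u$. By Lemma 1.6(2), $\operatorname{div}h\ge Z$ on all of $Y$, so $h\in J_N$. But $v_p(u)\le s(a'+1)$, and hence
$$v_p(h)\le a+a'+(c_p-1)(a'+1)<v_p(f).$$
This contradicts (2.4.1) and proves the claim.

By Lemma 1.6(3), $G_p\cdot E^\#\ge c_p\deg p$. By (N), $G-g^*G_X$ is effective. So for every exceptional curve $E$ of $X$,
$$0\ge G\cdot E^\#\ge G_X\cdot E+C\cdot E=(G_X-F)\cdot E.$$
By (N) again, $G_X\ge F$. Therefore
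$$F\ge Z_X=\lfloor G_X-K_X\rfloor\ge F+\lfloor-K_X\rfloor,$$
and $R$ is log terminal. This completes the proof of the Main Result. ∎

### Remarks

**1.** On any model, $B=0$ and $\ell_E=K\cdot E$ form a frame. So for arbitrary $R$, *a complete ideal with $d_E(J)\ge K\cdot E$ for all exceptional curves of one model is a multiplier ideal.* In particular, by (A), there is an $\mathfrak m$-primary ideal $\mathfrak c$ such that the integral closure of $\mathfrak cJ$ is a multiplier ideal for every $J$.

For regular $R$, excellence serves only to provide a log resolution of $J$.

**2.** Allowing general residue fields has a consequence in every dimension. *On an affine log terminal complex variety, each complete ideal $J$ of the coordinate ring agrees with a multiplier ideal outside a closed set of codimension at least three.* By [LL], the exceptional set cannot always be removed.

Indeed, there are only finitely many height-two primes $\mathfrak p_j$ at which the variety is singular or $J$ is not principal. By (2.3) and Theorem 1.4(i), $J_{\mathfrak p_j}=\mathcal J(I_j^{1/n})$. After passing to powers, we may use the same $n$ for all $j$.

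Let $\mathfrak a$ be the reflexive hull of $J^n$. Then $I_j=(\mathfrak a\cap\mathfrak q_j)_{\mathfrak p_j}$, where $\mathfrak q_j$ is $\mathfrak p_j$-primary or the unit ideal. For $I=\mathfrak a\cap\bigcap_j\mathfrak q_j$, the ideals $\mathcal J(I^{1/n})$ and $J$ agree at all primes of height at most two.

**3.** The criterion can be used in computations. Let $R$ be rational, and suppose that all exceptional curves of $X_0$ are copies of $\mathbb P^1_k$ meeting at rational points. Let $\tau:X\to X_0$ be a sequence of blowups of nodes, and let $\nu_E$ be the number of nodes on $E$.

For a frame on $X$, put $w_E=1-b_E>0$ and $W=\sum w_EE$. Then (1.3.1) reads
$$W\cdot E\ge\nu_E-2-\ell_E.\tag{3a}$$
Suppose that $J$ fits the frame and has degree zero on all curves contracted by $\tau$. Extend the excess $e$ linearly to divisors. Summing (3a) over $\tau^*E$ gives, for $E$ on $X_0$,
$$\tau_*W\cdot E\ge\nu_E-2-d_E(J)+e(\tau^*E).\tag{3b}$$

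For example, let $X_0$ consist of a curve $E_0$ with $E_0^2=-n$, meeting disjoint curves $E_1,\dots,E_r$ with $E_i^2=-m_i$. Let $J$ be complete, with degree zero on all monomial curves other than $E_0$. Then
$$J\text{ is a multiplier ideal}\iff d_{E_0}(J)>\sum_i\Bigl(1-\frac1{m_i}\Bigr)-2.$$
For necessity, (3b) gives $w_i\le(1+w_0)/m_i$ and $d_{E_0}(J)\ge r-2-\sum w_i+nw_0$, while $n>\sum1/m_i$ by (N). For sufficiency, take $X=X_0$, $\ell_E=d_E(J)$, $w_i=1/m_i$, and $w_0$ small.

**4.** The last two propositions show that both hypotheses of part (b) are needed, even for the statement about products.

**Proposition 2.5.** *There is a rational singularity with residue field $\mathbb F_2$, and a complete ideal $J$ in it, such that $J^3$ is a multiplier ideal and $J^4$ is not.*

*Proof.* Blow up the closed point of $\mathbb F_2[[x,y]]$, obtaining a curve $E_4$. Over each of its three rational points build an arm as follows, never blowing up a node.

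- Blow up that point, and then a rational point of each successive new curve, obtaining $E_3,E_2,E_1,E_0$.
- Blow up two rational points of $E_0$, obtaining $A$ and $A'$.
- Blow up a point of degree $1$ on $A$ and a point of degree $3$ on $A'$.

Then
$$E_4^2=-4,\qquad E_3^2=E_2^2=E_1^2=-2,\qquad E_0^2=-3,\qquad A^2=-2,\qquad A'^2=-4.$$
Contract these nineteen curves, by blowing up a complete ideal whose Rees valuations are the six remaining curves. The local ring $R$ at the resulting point is rational [L1, Prop. 1.2], and the nineteen curves form the closed fibre of a model $X_0$. The integral closure $J$ of $(x,y)R$ has degree $1$ on $E_4$ and degree $0$ on every other exceptional curve over $R$.

For $J^3$, take on $X_0$
$$\ell_E=d_E(J^3),\qquad w_i=\frac{1+27i}{100},\qquad w_A=\frac12,\qquad w_{A'}=\frac14.$$
These satisfy (3a). Also $-\lfloor B\rfloor=E_4$, which is not an obstruction because $-4+3<0$. All excesses vanish, so $J^3$ is a multiplier ideal.

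Suppose that $J^4$ fits a frame on a model $\tau:X\to X_0$ as in Theorem 1.4(ii). On each arm, (3b) gives $w_A\le(1+w_0)/2$ and $w_{A'}\le(1+w_0)/4$. At $E_0$ it gives $w_1+w_A+w_{A'}-3w_0\ge1$. Hence $w_1-w_0>1/4$.

Applying (3b) at $E_1,E_2,E_3$, we obtain
$$w_4>1,\qquad w_4-w_3>\tfrac14+e(\tau^*E_3).$$
At $E_4$ it says that $w_4+\sum_{\text{arms}}(w_4-w_3)\le3-e(\tau^*E_4)$. Therefore
$$e(\tau^*E_4)+\sum_{\text{arms}}e(\tau^*E_3)<\tfrac54.$$
A curve over a node of $E_4$ is counted at least twice on the left, so its excess is $0$. Moreover $e_{E_4}\le1$. Since $b_{E_4}<0$ and all rational points of $E_4$ are nodes, $e_{E_4}=0$. Thus $D=\tau^*E_4$ satisfies $D\cdot E+\ell_E=0$ on all its components.

It remains to check that $D\le-\lfloor B\rfloor$. On an arm, attach to $E_i$ the vector $(i,1)$. To the curve obtained by blowing up a node, attach the sum of the two adjacent vectors. The inequalities $W\cdot E\ge0$ along the chain from $E_0$ to $E_4$ say that the $w_E$ are the values of a convex, positively homogeneous function $w$. Hence $w(s,1)>s/4$ for $1\le s\le4$.

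The curve with vector $\alpha(3,1)+\beta(4,1)$, where $\alpha,\beta\geq0$, has coefficient $\beta$ in $D$. It satisfies $w_E>(3\alpha+4\beta)/4\ge\beta$, that is, $\beta\le-\lfloor b_E\rfloor$. So $D$ is an obstruction, a contradiction. ∎

**Proposition 2.6.** *Let $R$ be the local ring of $x^2+y^3+z^7=0$ at the origin of $\mathbb C^3$. Put*
$$f_1=x^2-z^7,\qquad f_2=x^2-2z^7,\qquad f_3=xy^2z^6.$$
*Then $\mathfrak m=\mathcal J(R)$, but the integral closure $\mathfrak b$ of $\mathfrak m\,(f_1f_2,f_3)$ is not a multiplier ideal.*

*Proof.* Give $x,y,z$ the weights $21,14,6$. Then $f_1,f_2,f_3$ have degrees $42,42,85$, and the canonical generator $\omega=dy\wedge dz/x$ has degree $-1$. Each of $f_1,f_2,z$ cuts out a single reduced orbit of $\mathbb C^*$ in the punctured surface.

For any one-dimensional orbit, choose an arc $\gamma(s)$ transversal to it, and use the chart $(t,s)\mapsto t\cdot\gamma(s)$. There $\omega$ becomes a unit times $t^{-2}dt\wedge ds$. Finitely many such charts cover a punctured neighbourhood of the origin.

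By the analytic description of multiplier ideals [La, §9.3.D], $h\in\mathcal J(I^c)$ if and only if, for every orbit,
$$|t^{-2}h|^2\,|I|^{-2c}\ \text{ is integrable near }(0,0).\tag{$*$}$$
Here $|I|$ is the sum of the absolute values of a set of generators. In particular $\mathcal J(R)=\mathfrak m$.

Suppose that $\mathfrak b=\mathcal J(I^c)$. Then $I\subset R$. Choose $g\in I$ of least weighted order $n$, with initial form $g_0$. The element $zf_1f_2\in\mathfrak b$ has degree $90$, so $(*)$ forces $cn<89$.

Let $\mu_1,\mu_2,\mu_3$ be $c$ times the orders of $g_0$ along $f_1=0$, $f_2=0$ and $z=0$. Then
$$42\mu_1+42\mu_2+6\mu_3\le cn<89,$$
so some $\mu_i<1$.

At the corresponding orbit, *every homogeneous $h$ of degree at least $90$ satisfies $(*)$*. Indeed, $g/t^n$ is a unit times a Weierstrass polynomial in $s$ of degree $\mu_i/c$. By Hölder's inequality, the integral of $|g/t^n|^{-2c}$ with respect to $s$ is bounded uniformly in $t$. And $|t|^{2(88-cn)}$ is integrable.

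If $\mu_1<1$, take $h=zf_2^2$. At the other orbits $h/(zf_1f_2)$ is bounded, so $h$ satisfies $(*)$ everywhere and lies in $\mathfrak b$. But along the orbit $f_1=0$, parametrized by $t$, the element $h$ has order $90$ and $\mathfrak b$ has order $6+85=91$. This is a contradiction. The case $\mu_2<1$ is symmetric.

If $\mu_3<1$, take $h=xy^5$, of degree $91$. At the other orbits $h/(zf_3)=y^3/z^7$ is bounded, so again $h\in\mathfrak b$. But along the orbit $z=0$, the element $h$ has order $91$ and $\mathfrak b$ has order $14+84=98$. This is again a contradiction. ∎
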